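\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\w}{\omega}
\newcommand{\nonM}{\mathrm{non}(\mathcal M)}
\newcommand{\covN}{\mathrm{cov}(\mathcal N)}
\newcommand{\cfk}{\mathrm{cf}[\kappa]^\omega}
\newcommand{\bdd}{\mathfrak{b}}
\newcommand{\barr}{\mathfrak{y}}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\set}[2]{\{#1 : #2\}}
\newcommand{\seq}[2]{\langle #1 : #2\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

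\title{Small barrelled subspaces from separable pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Brian and Stuart that an
infinite-dimensional Banach space of density character $\kappa$ has a barrelled
subspace of algebraic dimension $\cfk\cdot\nonM$. The proof needs neither the
gliding hump estimates nor the pcf theory on which the original rests.

We also simplify the proof of their lower bound $\covN$, in the general form due
to Sobota. A variation raises that bound to $\nonM$, which is therefore the least
infinite dimension of a normed barrelled space.
\end{abstract}

\maketitle

\section{Introduction}

The category argument of Banach and Steinhaus \cite{BaSt} shows that every Banach
space is barrelled. An infinite-dimensional Banach space has algebraic dimension at
least $\continuum$ (see \cite{Lacey}), but an incomplete barrelled space may be
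smaller. Saxon and S\'anchez Ruiz \cite{SSR} identified the least infinite
dimension of a metrizable barrelled space as the unbounding number $\bdd$, and
asked about its normed counterpart,
$$\barr \,=\, \min\set{\dim Z}{Z \text{ is an infinite-dimensional normed barrelled space}}.$$

Let $\nonM$ be the least size of a non-meager set of reals. Let $\cfk$ be the
least size of a \emph{cofinal} family of countable subsets of $\kappa$, meaning one
such that each countable subset of $\kappa$ lies inside some member. Our main
purpose is to give a simple proof of the first main theorem of \cite{BS}.

\begin{theorem*}[Brian and Stuart]
An infinite-dimensional Banach space of density character $\kappa$ has a dense
barrelled subspace of dimension $\cfk\cdot\nonM$.
\end{theorem*}

The proof in \cite{BS}, the only earlier one we know of, has two parts. First,
injective sequences in $\kappa$ are used to code vectors, and a gliding hump
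argument shows that any non-meager set of codes gives rise to a barrelled subspace.
Second, a non-meager set of codes of the right size is supplied by a theorem of
Brian \cite[Section 3]{Brian}. That theorem depends on Shelah's result, proved by
pcf theory, that $[\kappa]^\w$ has a stationary subset of size $\cfk$. One could
skip the first part by taking the span of a non-meager subset of the Banach space
itself, but this would leave the deeper second part in place.

We dispense with both. As in \cite{Brian}, we take a union of small non-meager
subsets of separable pieces, but we index the pieces by an arbitrary cofinal family
instead of a stationary one. Brian gives an example in $\kappa^\w$ where such a
union is meager. Our point is that this does not matter, because barrels are convex
and symmetric. Baire category is needed only inside each piece, where it makes the
closure of a barrel a neighborhood of the \emph{same} point, namely $0$. Being a
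neighborhood of $0$ can be tested one sequence at a time, and every sequence lies in
a single piece. The complete proof occupies Sections~\ref{sec:sep}
and~\ref{sec:gen}.

Section~\ref{sec:low} is a separate matter, and concerns lower bounds. Let $\covN$
be the least number of Lebesgue null sets needed to cover $\R$. The second main
theorem of \cite{BS} bounds the dimension of a dense barrelled subspace of $X$ from
below by $\covN$, provided that the dual $X'$ contains $c_0$ or some $\ell^p$.
Sobota \cite{Sobota} removed the proviso by means of Dvoretzky's theorem on almost
Euclidean sections, and asked whether $\barr=\nonM$. We replace Dvoretzky's theorem
with a short determinant argument, and the probability estimates with one integral.
The same determinant lemma, combined with two known facts about $\bdd$ and $\nonM$,
answers Sobota's question, and with it the question of Saxon and S\'anchez Ruiz.

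\begin{theorem*}
No infinite-dimensional normed barrelled space has dimension less than $\nonM$.
Hence $\barr=\nonM$.
\end{theorem*}

Scalars may be real or complex, subspaces are linear but need not be closed, and
dimension is always algebraic. A \emph{barrel} in a normed space $Z$ is a closed,
absolutely convex set $B$ with $Z=\bigcup_{n\geq1}nB$, and $Z$ is \emph{barrelled}
when all its barrels are neighborhoods of $0$. The \emph{density character} of a
space is the least size of a dense subset.

\section{The separable pieces}\label{sec:sep}

We begin with two standard facts, including their proofs so that the reader can see
everything that goes into the main theorem.

\begin{lemma}\label{lem:small}
Every separable Banach space $E$ has a non-meager subset of size at most $\nonM$.
\end{lemma}
\begin{proof}
The Baire space $\w^\w$ is homeomorphic to $\R\setminus\mathbb Q$, so it has a
non-meager subset $S$ of size $\nonM$. Let $\set{\ba_i}{i\in\w}$ be a dense subset
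of the unit ball of $E$, and define a continuous map $\varphi:\w^\w\to E$ by
$\varphi(f)=\sum_{n}2^{-n}\ba_{f(n)}$.

A nonempty open $U\subseteq\w^\w$ contains, for some $f$ and $n$, all functions
that agree with $f$ except possibly at $n$. Their images are dense in a ball of
radius $2^{-n}$. So if $K\subseteq E$ is closed and nowhere dense, the closed set
$\varphi^{-1}[K]$ contains no such $U$. Thus preimages of meager sets are meager,
and $\varphi[S]$ is non-meager.
\end{proof}

\begin{lemma}\label{lem:BS}
Let $C$ be a closed, absolutely convex subset of a Banach space $E$. If
$\bigcup_{n\geq1}nC$ is non-meager, then $C$ is a neighborhood of $0$.
\end{lemma}
\begin{proof}
One of the closed sets $nC$ has nonempty interior, so $C$ contains a nonempty open
set $U$. Then $\frac12(U-U)$ is an open subset of $C$ containing $0$.
\end{proof}

\section{Passing to an arbitrary Banach space}\label{sec:gen}

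\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional Banach space of density character $\kappa$.
There is a set $Y\subseteq X$ with $|Y|\leq\cfk\cdot\nonM$ such that every subspace
of $X$ containing $Y$ is barrelled and dense.
\end{theorem}
\begin{proof}
Fix a dense $D\subseteq X$ of size $\kappa$, and a cofinal family $\F$ of countable
subsets of $D$ with $|\F|=\cfk$. For $A\in\F$, let $X_A$ be the closed span of $A$.
Each point of $X$ is the limit of a sequence in $D$, and therefore
\begin{equation}\tag{$*$}
\text{every countable subset of $X$ is contained in some $X_A$.}
\end{equation}
Using Lemma~\ref{lem:small}, choose $Y_A\subseteq X_A$ non-meager in $X_A$ with
$|Y_A|\leq\nonM$, and put $Y=\bigcup_{A\in\F}Y_A$.

Let $Z\supseteq Y$ be a subspace, let $B$ be a barrel in $Z$, and let $C$ be the
closure of $B$ in $X$. Then $C$ is absolutely convex, and
$Y_A\subseteq\bigcup_{n\geq1}n(C\cap X_A)$ for each $A\in\F$. By
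Lemma~\ref{lem:BS}, $C\cap X_A$ is a neighborhood of $0$ in $X_A$. By $(*)$, it
follows that every sequence in $X$ converging to $0$ is eventually in $C$. Hence
$C$ is a neighborhood of $0$ in $X$, and $B=C\cap Z$ is a neighborhood of $0$ in
$Z$. Thus $Z$ is barrelled. The case $B=Z$ shows that the subspace $\overline Z$ is
a neighborhood of $0$ in $X$, so $\overline Z=X$.
\end{proof}

Taking $Z=\mathrm{Span}(Y)$ gives \cite[Theorem 3.3]{BS}, where the dimension is
only bounded from above. The introduction of \cite{BS} states the theorem with
equality. For that, it remains to check that $X$ has room for enough extra vectors,
which is a well-known count.

\begin{corollary}\label{cor:exact}
With $X$ and $\kappa$ as above, $X$ has a dense barrelled subspace of dimension
exactly $\cfk\cdot\nonM$.
\end{corollary}
\begin{proof}
Fewer than $\kappa$ vectors never span a dense subspace of $X$. So Riesz's lemma
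lets us recursively choose unit vectors $\be_\alpha$, for $\alpha<\kappa$, at mutual
distance at least $\frac12$. The map $f\mapsto\sum_n10^{-n}\be_{f(n)}$ is injective
on $\kappa^\w$, because functions that first differ at $n$ have images at distance
at least $10^{-n}(\frac12-\frac29)$. As $\dim X\geq\continuum$ \cite{Lacey},
$$\dim X\,=\,|X|\,\geq\,\kappa^{\aleph_0}\,\geq\,\cfk\cdot\nonM.$$
Hence $\mathrm{Span}(Y)$ extends to a subspace of the required dimension, and
Theorem~\ref{thm:main} applies to that subspace.
\end{proof}

This finishes the proof of the main theorem. Because
$\mathrm{cf}[\aleph_0]^\w=1$, its separable case gives $\barr\leq\nonM$.

\section{Can the dimension be any smaller?}\label{sec:low}

As in \cite{BS}, lower bounds come from the uniform boundedness principle.

\begin{observation}\label{obs:ubp}
Let $Z=\mathrm{Span}(Y)$ be a normed barrelled space. A sequence of functionals
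$\by_m\in Z'$ that is bounded at each point of $Y$ is bounded in norm.
\end{observation}
\begin{proof}
By linearity the sequence is bounded at each point of $Z$. So
$\set{\bx\in Z}{\sup_m|\by_m(\bx)|\leq1}$ is a barrel, and it contains a ball
around $0$.
\end{proof}

The only geometry we need is a weak form of the lemma of Dvoretzky and Rogers
\cite{DR}. The proof is a version of the usual maximal volume argument.

\begin{lemma}\label{lem:DR}
Let $Z$ be an infinite-dimensional normed space. For each $n\geq1$ there are
$\be_{n,0},\dots,\be_{n,n-1}\in Z'$, each of norm at least $\frac14$, such that
$$\textstyle\sum_{i<n}|\be_{n,i}(\bx)|^2\,\leq\,\norm{\bx}^2
\qquad\text{for all }\bx\in Z.$$
\end{lemma}
\begin{proof}
Take a Hilbert space $H$ and a subspace $F\subseteq Z'$, both of dimension $2n$,
and fix a basis of each. By compactness, some linear $T:H\to F$ maximizes $|\det T|$
subject to $\norm T\leq1$, and this $T$ is invertible. Choose
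$\bu_0,\dots,\bu_{2n-1}\in H$ in turn, with $\bu_i$ maximizing $\norm{T\bu}$ over
the unit vectors $\bu$ orthogonal to those already chosen. Let
$\delta=\norm{T\bu_n}>0$, and let $P$ be the orthogonal projection onto
$\mathrm{Span}\{\bu_n,\dots,\bu_{2n-1}\}$. Then $\norm{TP}=\delta$, so
$$\textstyle T_1\,=\,T\big(\frac12(I-P)+\frac1{2\delta}P\big)$$
has norm at most $1$. Since $|\det T_1|=(4\delta)^{-n}|\det T|$, maximality gives
$\delta\geq\frac14$.

For $i<n$ put $\be_{n,i}=T\bu_i$, so that $\norm{\be_{n,i}}\geq\delta$. Given
$\bx\in Z$, the functional $\bu\mapsto(T\bu)(\bx)$ on $H$ has norm at most
$\norm\bx$, and Bessel's inequality finishes the proof.
\end{proof}

The next result, due to Sobota, contains the second main theorem of \cite{BS}. The
idea of drawing one functional at random from each of a sequence of finite sets is
from \cite{BS}.

\begin{theorem}\label{thm:cov}
An infinite-dimensional normed barrelled space $Z$ has dimension at least $\covN$.
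\end{theorem}
\begin{proof}
Give $\Omega=\prod_{m\geq1}\{0,\dots,m^4-1\}$ the product $\mu$ of the uniform
probability measures. It is isomorphic to Lebesgue measure on $[0,1]$
\cite[Theorem 17.41]{Kechris}. For $f\in\Omega$ let $\by^f_m=m\,\be_{m^4,f(m)}$, so
that $\norm{\by^f_m}\geq m/4$. For each $\bx\in Z$,
$$\int_\Omega\,\sum_{m\geq1}|\by^f_m(\bx)|^2\,d\mu(f)
\,\leq\,\sum_{m\geq1}\frac{m^2}{m^4}\norm\bx^2\,<\,\infty,$$
so $N_\bx=\set{f}{\sup_m|\by^f_m(\bx)|=\infty}$ is null. By
Observation~\ref{obs:ubp}, the sets $N_\bx$ cover $\Omega$ as $\bx$ ranges over a
Hamel basis of $Z$.
\end{proof}

To reach $\nonM$, we choose the functionals combinatorially instead. Recall that
$\bdd$ is the least size of an \emph{unbounded} $G\subseteq\w^\w$, that is, one such
that for each $h\in\w^\w$ some $g\in G$ has $h(k)<g(k)$ infinitely often. We quote
two published results, neither of which has been used so far.
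\begin{itemize}
\item[(a)] An infinite-dimensional metrizable barrelled space has dimension at
least $\bdd$ (Saxon and S\'anchez Ruiz \cite{SSR}).
\item[(b)] Given fewer than $\nonM$ functions $\w\to\w$, there is a function that
agrees with each of them only finitely often (Bartoszy\'nski \cite{Bart}, building
on work of Miller; see \cite[Section 2.4]{BJ}).
\end{itemize}
We use (b) in the following known form.

\begin{lemma}\label{lem:slalom}
Let $\mathcal S$ be a family of fewer than $\nonM$ sequences $\seq{S(k)}{k\geq1}$,
where $S(k)\subseteq\w$ and $|S(k)|\leq k^2$. There is an $h\in\w^\w$ such that, for
each $S\in\mathcal S$, we have $h(k)\notin S(k)$ for all large $k$.
\end{lemma}
\begin{proof}
In coordinate $k$, identify $\w$ with the set of $k^2$-tuples from $\w$. Given
$S\in\mathcal S$, choose tuples with $S(k)\subseteq\set{s_{k,j}}{j<k^2}$, and define
$f_S(k,j)=s_{k,j}(j)$ on the countable set $\set{(k,j)}{j<k^2}$. By (b), some
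function $t$ on this set agrees with each $f_S$ only finitely often. For $k\geq1$
let $h(k)=\seq{t(k,j)}{j<k^2}$. For each $S$, if $k$ is large then $h(k)$ differs
from every $s_{k,j}$, namely in position $j$.
\end{proof}

The way an unbounded family enters the next proof is modeled on the equality
$\nonM=\max\{\bdd,\mathrm{cov}^*(\mathcal{ED}_{\mathrm{fin}})\}$ of Hru\v s\'ak,
Meza-Alc\'antara and Minami \cite[Proposition 3.6]{HMM}.

\begin{theorem}\label{thm:non}
An infinite-dimensional normed barrelled space $Z$ has dimension at least $\nonM$.
Consequently $\barr=\nonM$.
\end{theorem}
\begin{proof}
Let $Y$ be a Hamel basis of $Z$ consisting of unit vectors, and suppose
$|Y|<\nonM$. By (a), there is an unbounded $G\subseteq\w^\w$ with $|G|\leq|Y|$. For
$\bx\in Y$, $g\in G$ and $k\geq1$, let
$$S_{\bx,g}(k)\,=\,\set{i<g(k)}{|\be_{g(k),i}(\bx)|>1/k}.$$
Lemma~\ref{lem:DR} gives $|S_{\bx,g}(k)|\leq k^2$, however large $g(k)$ may be.
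There are at most $|Y|$ sequences $S_{\bx,g}$, so Lemma~\ref{lem:slalom} provides
one $h$ that eventually avoids each of them. Pick $g\in G$ for which
$W=\set{k\geq1}{h(k)<g(k)}$ is infinite, and put
$$\by_k\,=\,k\,\be_{g(k),h(k)}\qquad\text{for }k\in W.$$
For each $\bx\in Y$ and all large $k\in W$ we have $h(k)\notin S_{\bx,g}(k)$, which
means $|\by_k(\bx)|\leq1$. But $\norm{\by_k}\geq k/4$, contradicting
Observation~\ref{obs:ubp}. Thus $\barr\geq\nonM$, and the reverse inequality was
proved in Section~\ref{sec:gen}.
\end{proof}

We close with a question. A dense subspace of an infinite-dimensional Banach space
of density character $\kappa$ has dimension at least $\kappa$. So by
Theorem~\ref{thm:non}, the dimension in Corollary~\ref{cor:exact} is the least
possible whenever $\cfk\leq\kappa\cdot\nonM$, and in particular whenever
$\kappa<\aleph_\w$.

\begin{question}
For arbitrary $\kappa$, must a dense barrelled subspace of an infinite-dimensional
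Banach space of density character $\kappa$ have dimension at least $\cfk$?
\end{question}

\end{document}
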